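# A short proof of the Cannon–Thurston theorem for subtrees of subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halder and Sardar proved that the inclusion of a subtree of subspaces in a hyperbolic tree of hyperbolic spaces admits a Cannon–Thurston map, provided that the fibre inclusions do, the edge spaces are uniformly undistorted, and the projections to edge spaces are compatible. We give a short proof that uses only the Morse lemma and basic properties of thin triangles. It shows that the hypothesis on distortion of edge spaces is unnecessary. The Cannon–Thurston theorems of Mitra and of Kapovich–Sardar are not used, and come out as special cases.

## 1. Introduction

### The theorem

A *tree of hyperbolic spaces* [BF, Mi] is a geodesic space $X$ with a 1-Lipschitz surjection $\pi:X\to T$ onto a simplicial tree with unit edges. Write $X_v$ for the fibre over a vertex $v$ and $X_e$ for the fibre over the midpoint of an edge $e$, each with its induced length metric. For some constants $\delta,L$ and some function $\eta$, one requires the following.

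- **(T1)** All $X_v$ and $X_e$ are $\delta$-hyperbolic geodesic spaces. If $a,b\in X_v$ and $d_X(a,b)\le r$, then $d_{X_v}(a,b)\le\eta(r)$.
- **(T2)** Over an edge $e=[v,w]$, the space $X$ is obtained by attaching the ends of $X_e\times[0,1]$ by $L$-quasi-isometric embeddings $f_{e,v}:X_e\to X_v$ and $f_{e,w}:X_e\to X_w$.

A *subtree of subspaces* is a subset $Y\subset X$, with its induced length metric, such that $\pi:Y\to S=\pi(Y)$ is a tree of hyperbolic spaces whose attaching maps are restrictions of those of $X$. Its fibres are $Y_v=Y\cap X_v$ and $Y_e=Y\cap X_e$. The inclusions $Y\to X$, $Y_v\to X_v$ and $Y_e\to X_e$ are 1-Lipschitz.

An inclusion of hyperbolic spaces *admits a Cannon–Thurston (CT) map* if it extends continuously to a map between their Gromov boundaries. We consider the following projection condition.

- **(P)** There is $k\ge1$ such that, for every edge $e$ of $S$, every endpoint $v$ of $e$ and every $y\in Y_v$, some $\bar y\in Y_e$ satisfies both
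$$d_{Y_v}(y,f_{e,v}\bar y)\le d_{Y_v}(y,f_{e,v}Y_e)+k,\qquad d_{X_v}(y,f_{e,v}\bar y)\le d_{X_v}(y,f_{e,v}X_e)+k.$$

**Theorem.** *Let $Y$ be a subtree of subspaces of a tree of hyperbolic spaces $X$, where $X$ and $Y$ are proper and hyperbolic. Suppose that (P) holds and that $Y_v\to X_v$ admits a CT map for every vertex $v$ of $S$. Then $Y\to X$ admits a CT map.*

No uniformity in $v$ is assumed for the fibrewise CT maps.

### Previous results

Generalizing Cannon and Thurston [CT], Mitra [Mi] proved the case $Y=X_v$. Kapovich and Sardar [KS, Theorem 8.11] proved the case $Y=\pi^{-1}(S)$. Their proof occupies most of a chapter of their book and rests on a six-step description of the geodesics of $X$.

The most general previous result is the main theorem of Halder and Sardar [HS, Theorem C, or Theorem 5.1]. Their *compatible fiberwise projection condition* asks that, for $y\in Y_v$, the nearest point of $f_{e,v}Y_e$ in $Y_v$ and the nearest point of $f_{e,v}X_e$ in $X_v$ be uniformly close in $X_v$. This gives (P): take $f_{e,v}\bar y$ to be the first of these points.

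They prove the Theorem under the additional hypotheses that the maps $Y_e\to X_e$ are uniform quasi-isometric embeddings and that $Y\to X$ is a metrically proper embedding. To my knowledge, theirs is the only proof. It uses both of the earlier theorems, flow spaces, boundary flows and the description of CT laminations in [KS], followed by a case analysis of vertical and horizontal sequences.

### What is new

The proof below needs none of those inputs and neither additional hypothesis. It rests on two observations.

1. Mitra's criterion asks that a $Y$-geodesic meet a bounded set whenever the $X$-geodesic with the same endpoints does. It is enough that the $Y$-geodesic meet a possibly unbounded set: the points joined to the base point by a path that is a quasigeodesic in both spaces (Lemma 1).
2. In a hyperbolic tree of spaces, the centre of any triangle is close to a Lipschitz section made of fibrewise centres (Proposition 4).

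Lipschitz sections in $Y$ over segments of $S$ are automatically quasigeodesics in both spaces. So the second observation supplies the paths required by the first.

Ladders and their retractions (Lemma 3) are Mitra's idea [Mi], developed further in [MS, KS]. Sections made of fibrewise centres go back to Mosher [Mo] and Mj–Sardar [MS], and were recently used in [BHLM] to bound the fibres of CT maps. We prove the versions we need.

## 2. Standard facts

Write $(a\cdot b)_o=\frac12\big(d(o,a)+d(o,b)-d(a,b)\big)$, with a superscript to indicate the space when necessary. Given a geodesic $[a,b]$, the *centre* $\mu(a,b,c)$ is its point at distance $(b\cdot c)_a$ from $a$. The map $c\mapsto\mu(a,b,c)$ is a 1-Lipschitz retraction onto $[a,b]$.

Fix $\delta,L,\eta,k$ that work for both $X$ and $Y$, with $X$ and $Y$ also $\delta$-hyperbolic. **"Near" means within a distance bounded in terms of these data only.** After enlarging $\delta$, the following hold in all our spaces [BH, Chapter III.H.1].

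- **(H1)** (Morse lemma.) A quasigeodesic, possibly discrete, is at bounded Hausdorff distance from any geodesic with the same endpoints. The bound depends only on $\delta$ and the quasigeodesic constants.
- **(H2)** The centre $\mu(a,b,c)$ is near all three sides of the triangle $abc$. A point within $r$ of all three sides is within a distance of the centre that depends only on $r$ and $\delta$.
- **(H3)** $(a\cdot b)_o\le d(o,[a,b])\le d(o,\mu(a,b,o))\le(a\cdot b)_o+\delta$.
- **(H4)** $(a\cdot c)_o\ge\min\{(a\cdot b)_o,(b\cdot c)_o\}-\delta$.

Let $X^0$ be the union of the vertex spaces of $X$, and define $Y^0$ likewise. By (T2), every point of $X$ is within $1/2$ of $X^0$, and each $f_{e,v}$ moves points by at most $1/2$. We also have:

- **(T3)** If $a,b\in X^0$ and $d_X(a,b)\le r$, one can pass from $a$ to $b$ over $[\pi a,\pi b]$ in at most $2r+1$ moves. Each move is either a segment of length at most $\eta(r+1)$ in a vertex space, or a crossing from $f_{e,v}z$ to $f_{e,w}z$ with $z\in X_e$.

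To see this, choose for each edge $e$ of $[\pi a,\pi b]$ a point $z\in[a,b]_X\cap X_e$, and apply (T1).

### Mitra's criterion

We describe boundaries by Gromov sequences. For proper spaces this agrees with the description by rays used in [HS]. For an inclusion $W\to Z$ of hyperbolic spaces and a point $p\in W$, *Mitra's criterion* is:

- **(M)** For every $R$ there is $N$ such that, for $a,b\in W$, the inequality $(a\cdot b)^Z_p\le R$ implies $(a\cdot b)^W_p\le N$.

It says that Gromov products tending to infinity in $W$ also do so in $Z$, so it gives a CT map [Mi, Lemma 2.1].

Conversely, under the hypotheses of the Theorem, **each $Y_v\to X_v$ satisfies (M) at every base point $p$.** Otherwise there are $a_n,b_n\in Y_v$ whose Gromov products are bounded in $X_v$ and tend to infinity in $Y_v$. Along a subsequence, $a_n$ converges to a point of $\partial Y_v$, and then $b_n$ converges to the same point. The two sequences therefore have the same limit in $\partial X_v$, a contradiction.

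The subsequence exists by the usual diagonal argument. By properness of $Y$ and (T1), each ball of $Y_v$ is covered by finitely many sets of diameter at most $\eta(1)$. So we may assume that, for each integer $j$, the points of $[p,a_n]$ at distance $j$ from $p$ eventually lie in one such set. Then $(a_m\cdot a_n)_p\ge j-\eta(1)$ for large $m,n$.

## 3. A weaker sufficient condition

This section uses only that $X$ and $Y$ are hyperbolic and that $d_X\le d_Y$. Fix $o\in Y$. Call $a\in Y$ *$\lambda$-straight* if there is a sequence $o=z_0,\dots,z_n=a$ in $Y$ with
$$\lambda^{-1}|i-j|-\lambda\ \le\ d_X(z_i,z_j)\ \le\ d_Y(z_i,z_j)\ \le\ \lambda|i-j|\qquad\text{for all }i,j.$$

**Lemma 1.** *Suppose that for every $R$ there is $\lambda(R)$ such that every geodesic $[y,y']_Y$ with $(y\cdot y')^X_o\le R$ contains a $\lambda(R)$-straight point. Then $Y\to X$ satisfies (M).*

*Proof.* We first show that (M) holds for straight points:
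$$a,b\text{ are $\lambda$-straight and }(a\cdot b)^X_o\le R\quad\Longrightarrow\quad(a\cdot b)^Y_o\le N(\lambda,R).\tag{1}$$

Let $c=\mu_Y(a,b,o)$. By (H2) and (H1) in $Y$, the point $c$ is within $d_Y$-distance $M=M(\lambda)$ of a term of each of the sequences leading to $a$ and $b$. By (H1) in $X$, after enlarging $M$, it is within $d_X$-distance $M$ of both $[o,a]_X$ and $[o,b]_X$. Hence $(a\cdot c)^X_o$ and $(c\cdot b)^X_o$ are at least $d_X(o,c)-M$, and (H4) gives $d_X(o,c)\le R+M+\delta$.

A term $z_i$ with $d_Y(z_i,c)\le M$ therefore has $d_X(o,z_i)\le R+2M+\delta$. This bounds $i$, hence $d_Y(o,z_i)$, hence $d_Y(o,c)$. By (H3), this proves (1).

Now let $(y\cdot y')^X_o\le R$. Put $R^*=R+2\delta+2$ and $\lambda=\lambda(R^*)$. The geodesic $\gamma=[y,y']_Y$ contains $\lambda$-straight points. Choose two of them, $a$ and $b$ (possibly equal), so that no $\lambda$-straight point of $\gamma$ lies at distance $\ge1$ before $a$ or at distance $\ge1$ after $b$. We claim that
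$$(y\cdot a)^X_o\ \ge\ \min\{R^*,(a\cdot b)^X_o\}-1.$$

If $d_Y(y,a)\le1$, then $(y\cdot a)^X_o\ge d_X(o,a)-1\ge(a\cdot b)^X_o-1$. Otherwise, let $a^-$ be the point of $\gamma$ at distance 1 before $a$. The subsegment $[y,a^-]$ has no $\lambda$-straight point, so $(y\cdot a^-)^X_o>R^*$, and the claim follows.

The same bound holds for $(b\cdot y')^X_o$. Applying (H4) twice gives
$$R\ \ge\ (y\cdot y')^X_o\ \ge\ \min\{R^*,(a\cdot b)^X_o\}-1-2\delta,$$
which forces $(a\cdot b)^X_o\le R^*$. Since $a,b\in\gamma$, the triangle inequality and (1) give
$$(y\cdot y')^Y_o\le(a\cdot b)^Y_o\le N(\lambda,R^*).\qquad\blacksquare$$

## 4. Centres of triangles in a tree of spaces

This section concerns a single hyperbolic tree of hyperbolic spaces. It will be applied to both $X$ and $Y$.

### One attaching map

Let $f:E\to Z$ be an $L$-quasi-isometric embedding of $\delta$-hyperbolic spaces. A *foot* of $a\in Z$ is a point $\bar a\in E$ with $d(a,f\bar a)\le d(a,fE)+k$. Feet exist because $k\ge1$. Condition (P) says that a point of $Y_v$ has a common foot for $Y_e\to Y_v$ and $X_e\to X_v$.

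Given a constant $D$, call points $a,b$ with chosen feet $\bar a,\bar b$ *linked* if
$$d_E(\bar a,\bar b)>D,\quad\text{or}\quad a=f\bar a,\quad\text{or}\quad b=f\bar b.$$

**Lemma 2.** *There is $D=D(\delta,L,k)$ for which the following hold.*

1. *If $a,b,c$ are pairwise linked, then $\mu_Z(a,b,c)$ is near $f\mu_E(\bar a,\bar b,\bar c)$.*
2. *If $d_E(\bar a,\bar b)\le D$, then the points $\mu_Z(a,b,p)$, for $p\in fE$, are all near one another.*

*Proof.* Write $a'=f\bar a$ and $b'=f\bar b$. By the definition of a foot,
$$\text{a point of $[a,a']$ within $r$ of $fE$ is within $r+k$ of $a'$.}\tag{2}$$
For $p\in fE$, the segment $[a',p]$ lies near $fE$ by (H1). So by (H2) and (2), the centre of the triangle $aa'p$ is near $a'$. Thus
$$a'\text{ is near }[a,p]\text{ for every }p\in fE.\tag{3}$$

In particular $a'$ is near $[a,b']$, and so it is near $[a,b]$ or near $[b,b']$. In the second case, (2) applied to $b$ shows that $a'$ is near $b'$, which bounds $d_E(\bar a,\bar b)$. Let $D$ be this bound.

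If $a,b$ are linked, then $a'$ and $b'$ are both near $[a,b]$. This follows from the choice of $D$ when $d_E(\bar a,\bar b)>D$, and from (3) when $a=a'$ or $b=b'$. Hence $[a',b']$ lies near $[a,b]$, and by (H1) so does $f[\bar a,\bar b]$. In part 1, the point $f\mu_E(\bar a,\bar b,\bar c)$ is therefore near all three sides of $abc$, and (H2) applies.

For part 2, (3) shows that, up to a bounded error,
$$d(a,p)-d(b,p)=d(a,a')-d(b,b')+\big(d(a',p)-d(b',p)\big).$$
The last bracket is at most $d(a',b')$ in absolute value, which is bounded. So $(b\cdot p)_a$ is independent of $p\in fE$ up to a bounded error. $\blacksquare$

We fix this $D$ from now on.

### Traces and ladders

A *trace* of $x\in X^0$ is a family of points $x_v\in X_v$ and $x_e\in X_e$, indexed by all vertices and edges of $T$, built as follows. Start with $x_{\pi x}=x$. On crossing an edge $e$ from $v$ to $w$, away from $\pi x$, let $x_e$ be a foot of $x_v$ for $f_{e,v}$, and put $x_w=f_{e,w}x_e$. Note that $x_e$ is then also a foot of $x_w$ for $f_{e,w}$.

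Given $x,y\in X^0$ with traces, let $T(x,y)$ be the largest subtree of $T$ that contains $[\pi x,\pi y]$ and all of whose other edges satisfy $d_{X_e}(x_e,y_e)>D$. Then:

- **(A)** If $e$ is an edge of $T(x,y)$ and $v$ is either endpoint, then $x_v,y_v$, with feet $x_e,y_e$, are linked.
- **(B)** If $e$ has exactly one endpoint in $T(x,y)$, then $d_{X_e}(x_e,y_e)\le D$.

For (A), note that if $e\subset[\pi x,\pi y]$, one of the two traces arrives at $v$ through $e$. Statement (B) is maximality.

The *ladder* of $x,y$ is
$$\Lambda(x,y)=\bigcup_{v\text{ a vertex of }T(x,y)}[x_v,y_v]_{X_v}.$$
It contains $x$ and $y$.

**Lemma 3.** *There is a map $\rho:X^0\to\Lambda(x,y)$ with the following properties. It sends $X_v$ to $[x_v,y_v]_{X_v}$ for every vertex $v$ of $T(x,y)$. If $z\in X^0$ is within $r$ of $[x,y]_X$, then $d_X(z,\rho z)$ is bounded in terms of $r$ and the fixed data.*

*Proof.* For $v\in T(x,y)$ and $z\in X_v$, put $\rho z=\mu_{X_v}(x_v,y_v,z)$. For a vertex $w\notin T(x,y)$, let $e$ be the first edge of the path from $T(x,y)$ to $w$, and let $v$ be its endpoint in $T(x,y)$. Send all of $X_w$ to $\rho(f_{e,v}x_e)$. Then $\rho$ fixes the ladder pointwise and is 1-Lipschitz on each vertex space.

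For an edge $e=[v,w]$ and $z\in X_e$, the points $\rho(f_{e,v}z)$ and $\rho(f_{e,w}z)$ are near each other in $X$:

- If $v,w\in T(x,y)$, both are near $\mu_{X_e}(x_e,y_e,z)$, by (A) and Lemma 2(1). Here $z$ serves as the foot of each of its two images.
- If exactly one endpoint is in $T(x,y)$, use (B) and Lemma 2(2).
- If neither is, the two points are equal.

By (T3), there is therefore a function $C$, depending only on the fixed data, such that
$$d_X(a,b)\le r\quad\Longrightarrow\quad d_X(\rho a,\rho b)\le C(r)\qquad(a,b\in X^0).\tag{4}$$

Call a finite sequence in the ladder a *chain* if consecutive terms are within $C(2)$ in $X$. Any two points $a,b$ of the ladder are joined by a chain with at most $d_X(a,b)+1$ steps. Indeed, divide $[a,b]_X$ into pieces of length at most 1, move the division points by at most $1/2$ into $X^0$, and apply $\rho$.

A chain $(z_i)$ from $x$ to $y$ with the fewest steps thus satisfies
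$$|i-j|-1\le d_X(z_i,z_j)\le C(2)\,|i-j|.$$
By (H1), $[x,y]_X$ lies within a uniform distance $M$ of this chain. If $z\in X^0$ is within $r$ of $[x,y]_X$, it is within $r+M$ of some $z_i=\rho z_i$. Then (4) gives $d_X(z,\rho z)\le r+M+C(r+M)$. $\blacksquare$

### The section of centres

Given $x,y,z\in X^0$ with traces, put
$$U=T(x,y)\cap T(y,z)\cap T(x,z),\qquad m_v=\mu_{X_v}(x_v,y_v,z_v).$$
The set $U$ is a subtree containing the median of $\pi x,\pi y,\pi z$ in $T$.

**Proposition 4.** *There is $K\ge1$, depending only on the fixed data, such that:*

1. *$d_X(m_v,m_w)\le K\,d_T(v,w)$ for all vertices $v,w$ of $U$;*
2. *$d_X(\mu_X(x,y,z),m_v)\le K$ for some vertex $v$ of $U$.*

*Proof.* For an edge $e=[v,w]$ of $U$, both $m_v$ and $m_w$ are near $\mu_{X_e}(x_e,y_e,z_e)$, by (A) and Lemma 2(1). This gives part 1.

For part 2, choose $c\in X^0$ within $1/2$ of $\mu_X(x,y,z)$. By (H2) and Lemma 3, $c$ is near all three ladders. Let $v$ be the vertex of $U$ closest to $\pi c$. If $v\ne\pi c$, the first edge of $[v,\pi c]$ is missing from one of the three trees defining $U$. That tree contains $v$, so every path from $c$ to the corresponding ladder meets $X_v$. In either case, $c$ is near a point $c'\in X_v$.

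Now apply Lemma 3 to $c'$. As $v$ belongs to all three trees, $c'$ is near all three sides of the triangle $x_vy_vz_v$ of $X_v$. This holds in $d_X$, and hence in $d_{X_v}$ by (T1). By (H2), $c'$ is near $m_v$. $\blacksquare$

## 5. Proof of the Theorem

For each $y\in Y^0$, fix a trace in $X$, using the common feet given by (P) at all edges of $S$. Its restriction to $S$ is then a trace in $Y$. Fix $o\in Y^0$. We verify the hypothesis of Lemma 1.

Let $\gamma$ be a geodesic of $Y$ whose endpoints have Gromov product at most $R$ at $o$, measured in $X$. Move its endpoints by at most $1/2$ in $Y$ to points $y,y'\in Y^0$. Then $(y\cdot y')^X_o\le R+1$.

Apply Proposition 4 to the triple $y,y',o$ in $X$ and in $Y$. This gives subtrees $U^X\subset T$ and $U^Y\subset S$, and centres $m^X_v$ and $m^Y_v$. The traces agree over $S$, the constant $D$ is the same, and $d_{X_e}\le d_{Y_e}$. So the definitions give
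$$U^X\cap S\subset U^Y.\tag{5}$$

**Step 1: an $X$-centre over $S$ is close to $o$.** By (H3) and Proposition 4(2), some vertex $v$ of $U^X$ satisfies
$$d_X(o,m^X_v)\le R_1:=R+1+\delta+K.$$
Let $w$ be the vertex of $S$ closest to $v$. The subtree $U^X$ meets $S$, since it contains the median of $\pi y,\pi y',\pi o$. Hence $w\in U^X$, and $w\in U^Y$ by (5). Also $d_T(v,w)\le d_T(v,\pi o)\le R_1$, so Proposition 4(1) gives
$$d_X(o,m^X_w)\le R_2:=(K+1)R_1.$$

**Step 2: the $Y$-centre over $w$ is close to $o$.** By (H3) and (T1),
$$(y_w\cdot y'_w)^{X_w}_{o_w}\ \le\ d_{X_w}(o_w,m^X_w)\ \le\ \eta\big(d_X(o_w,o)+R_2\big).$$
The point $o_w$ depends only on $w$. So (M) for $Y_w\to X_w$ at $o_w$ bounds $(y_w\cdot y'_w)^{Y_w}_{o_w}$ in terms of $R$ and $w$. By (H3), this bounds $d_{Y_w}(o_w,m^Y_w)$, and hence $d_Y(o,m^Y_w)$, in terms of $R$ and $w$.

The vertex $w$ lies in the image under $\pi$ of the closed $R_2$-ball about $o$ in $X$. This image is compact, so it contains finitely many vertices. Taking the maximum over those in $S$, we get
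$$d_Y(o,m^Y_w)\le R_3,$$
where $R_3$ depends on $R$ but not on $\gamma$.

**Step 3: follow the $Y$-centres to $\gamma$.** By Proposition 4(2) in $Y$, there is a vertex $u$ of $U^Y$ such that $m^Y_u$ is within $K$ of $[y,y']_Y$. By slimness of quadrilaterals, $d_Y(m^Y_u,a)\le K+2\delta+1$ for some $a\in\gamma$.

Let $w=w_0,\dots,w_n=u$ be the vertices of $[w,u]\subset U^Y$. Since $\pi$ is 1-Lipschitz, Proposition 4(1) gives
$$|i-j|\ \le\ d_X(m^Y_{w_i},m^Y_{w_j})\ \le\ d_Y(m^Y_{w_i},m^Y_{w_j})\ \le\ K|i-j|.$$
So the sequence $o,\ m^Y_{w_0},\dots,m^Y_{w_n},\ a$ shows that $a$ is $\lambda$-straight, with $\lambda=R_3+K+2\delta+3$.

This $\lambda$ does not depend on $\gamma$. By Lemma 1, $Y\to X$ satisfies (M), and so it admits a CT map. $\blacksquare$

## 6. Two complements

**Distorted edge spaces.** Suppose that $S$ has an edge and that every $f_{e,v}Y_e$ is $k$-dense in $Y_v$, as happens when $Y$ is a metric bundle over $S$. Then (P) is automatic: choose $\bar y$ with $d_{Y_v}(y,f_{e,v}\bar y)\le k$. So for proper hyperbolic $X$ and $Y$, fibrewise CT maps alone give a CT map for $Y\to X$. In this situation the edge hypothesis of [HS] would force every $Y_v\to X_v$ to be a quasi-isometric embedding.

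**Spaces that are not proper.** Properness was used only to obtain (M) in the fibres and to make Step 2 uniform in $w$. It can be dropped if $Y\to X$ is a metrically proper embedding and the inclusions $Y_v\to X_v$ satisfy (M) with $N$ independent of $v$ and of the base point.

In that case Step 2 needs only a bound on $d_X(o,o_w)$ in terms of $R_2$. Follow the trace of $o$ along $[\pi o,w]$, which has at most $R_2$ edges. Suppose $d_X(o_t,m^X_w)\le r$ and $e=[t,t']$ is the next edge. The geodesic $[o_t,m^X_w]_X$ meets $X_e$, so $d_{X_t}(o_t,f_{e,t}X_e)\le\eta(r+1)$. Therefore
$$d_X(o_{t'},m^X_w)\le r+\eta(r+1)+k+1,$$
and induction gives the bound.

For $Y=\pi^{-1}(S)$, condition (P) and the fibrewise condition are trivial, and $Y\to X$ is a metrically proper embedding by (T3). Given the hyperbolicity of $Y$, the CT theorems of Mitra and Kapovich–Sardar thus follow without properness.

## References

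[BF] M. Bestvina and M. Feighn, *A combination theorem for negatively curved groups*, J. Differential Geom. 35 (1992), 85–101.

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Grundlehren Math. Wiss. 319, Springer, 1999.

[BHLM] I. Bhattacharyya, R. Halder, N. Lazarovich and M. Mj, *Finiteness of Cannon–Thurston fibers*, arXiv:2603.22428.

[CT] J. Cannon and W. Thurston, *Group invariant Peano curves*, Geom. Topol. 11 (2007), 1315–1355.

[HS] R. Halder and P. Sardar, *Embeddings of trees of hyperbolic metric spaces and Cannon–Thurston maps*, arXiv:2511.12883.

[KS] M. Kapovich and P. Sardar, *Trees of Hyperbolic Spaces*, Amer. Math. Soc., 2024. Numbering follows arXiv:2202.09526.

[Mi] M. Mitra, *Cannon–Thurston maps for trees of hyperbolic metric spaces*, J. Differential Geom. 48 (1998), 135–164.

[Mo] L. Mosher, *Hyperbolic extensions of groups*, J. Pure Appl. Algebra 110 (1996), 305–314.

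[MS] M. Mj and P. Sardar, *A combination theorem for metric bundles*, Geom. Funct. Anal. 22 (2012), 1636–1707.
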